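\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\RP}{\mathbb{R}P^3}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}

\title{Skein modules of the projective space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mroczkowski's theorem that the Homflypt skein module of $\RP$ is free, with a basis made of an affine unknot and one arbitrary link of $n$ projective lines for each $n>0$. The same proof gives the same basis for the Kauffman skein module with the Dubrovnik sign. With the other sign the module has $2$-torsion, and we determine it completely.
\end{abstract}
\maketitle

\section{Introduction}

Drobotukhina \cite{D} carried the Jones polynomial over to links in $\RP$. Mroczkowski \cite{M1} did the same for the Homfly \cite{H} and Kauffman \cite{K} polynomials, by computing the corresponding skein modules. Following Lickorish and Millett \cite{LM}, he defines an invariant on diagrams with basepoints, and checks it against all changes of basepoint and all Reidemeister moves in a long case analysis. Later proofs also cover other lens spaces. Those in \cite{GM, M2} use arrow diagrams and the skein module of the solid torus. Cornwell \cite{C} combines grid diagrams with the power series invariants of Kalfagianni and Lin \cite{KL}. Kaiser \cite{Kai} deduces freeness from the earlier generation results and a theory of $2$-groupoids.

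The proof given here uses none of these results and checks no Reidemeister moves. Generation comes from two geometric observations, each of which removes two intersection points with a projective plane. For linear independence we build a power series invariant, one coefficient at a time. This method is that of Kalfagianni and Lin \cite{KL}, after Vassiliev \cite{V} and Lin \cite{L}; Kalfagianni \cite{Ka} adapted it to the Dubrovnik relation. We prove everything that we need from it. This is quick for two reasons: the space of curves in $\RP$ has finite fundamental groups, and the error corrected at each step does not depend on the framing.

\subsection{Background: skein relations}
Let $D_+$, $D_-$, $D_0$, $D_\infty$ be framed links that agree outside a ball. Inside it they show a positive crossing, a negative crossing, the oriented smoothing and the other smoothing. For unoriented links, orient the two strands in the ball in any way. Let $D^{\tw}$ be $D$ with a positive curl added to one of its components. The Homflypt, Dubrovnik and Kauffman relations are, in this order:
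\begin{align}
x^{-1}D_+-xD_-&=(s-s^{-1})D_0, & D^{\tw}&=xv^{-1}D, \tag{H}\\
D_+-D_-&=z(D_0-D_\infty), & D^{\tw}&=aD, \tag{D}\\
D_++D_-&=z(D_0+D_\infty), & D^{\tw}&=aD. \tag{K}
\end{align}
In each line we call the first equation the \emph{skein relation} and the second the \emph{twist relation}.

\subsection{The skein modules}
Each skein module is generated by the isotopy classes of nonempty framed links in $\RP$, subject to one of these pairs of relations. For (H) the links are oriented and the ground ring is $R=\mathbb Z[x^{\pm1},s^{\pm1},(s-s^{-1})^{-1},v^{\pm1}]$. For (D) and (K) they are unoriented and $R=\mathbb Z[a^{\pm1},z^{\pm1}]$. As in \cite{M1}, framings are blackboard framings of diagrams.

\subsection{Main theorems}
Let $L_0$ be an affine unknot. For $n>0$ let $L_n$ be any link of $n$ disjoint projective lines, for instance the standard unlink of \cite{M1}. A change of framing multiplies a link by a unit, so we may assume that every component of every $L_n$ has self-linking number zero.

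\begin{theorem}\label{homfly}
The links $L_n$, $n\ge0$, form a basis of the Homflypt skein module of $\RP$.
\end{theorem}

Assigning values to the basis elements gives the polynomial form of the theorem.

\begin{theorem}\label{polynomial}
There is exactly one isotopy invariant $H$ of framed oriented links in $\RP$, with values in $R[y]$, that satisfies {\rm (H)} and has $H(L_0)=(v^{-1}-v)/(s-s^{-1})$ and $H(L_n)=y^n$ for $n>0$.
\end{theorem}

\begin{theorem}\label{dubrovnik}
The links $L_n$, $n\ge0$, form a basis of the skein module of $\RP$ defined by {\rm (D)}. Hence there is exactly one isotopy invariant $K$ of framed unoriented links, with values in $R[y]$, that satisfies {\rm (D)} and has $K(L_0)=(a-a^{-1})z^{-1}+1$ and $K(L_n)=y^n$ for $n>0$.
\end{theorem}

Theorems 3 and 4 of \cite{M1} make the corresponding assertions for (K), and in that form they are false. Indeed, draw $L_2$ as two perpendicular diameters of a disk. A quarter turn of the disk switches the crossing, and both smoothings are the unknot $L_0$. So (K) gives
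\[
2L_2=2zL_0 .
\]
Theorem \ref{dubrovnik} is the statement with the sign corrected. Mroczkowski later treated the Dubrovnik modules of the lens spaces $L(p,1)$, and torsion in their Kauffman modules for even $p$, in \cite{M2}; we claim no priority for either fact. For (K) itself the exact answer is the following.

\begin{theorem}\label{kauffman}
The skein module of $\RP$ defined by {\rm (K)} is the direct sum of a free module with basis $L_0,L_1,L_3,L_5,\dots$ and of one copy of $R/2R$ for each even $n\ge2$.
\end{theorem}

Theorems \ref{homfly}--\ref{dubrovnik} are proved together in Sections \ref{lines}--\ref{integration}. Theorem \ref{kauffman} is proved in Section \ref{plus}.

\section{Diagrams and basic definitions}

\subsection{Diagrams and framings}
View $\RP$ as a ball with antipodal boundary points identified. The interior is $\mathbb R^3$, and the boundary sphere becomes the plane at infinity. Any projective plane can be moved to this one by an isotopy. A link meeting it transversally in $m$ points has a diagram in the equatorial disk with $m$ pairs of antipodal endpoints \cite{D}.

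The blackboard framing is an annulus along a contractible component and a M\"obius band along a noncontractible one. Two such framings of a link differ by full twists. Let $w(D)$ be the sum of the self-linking numbers of the components, that is, the sum of the signs of the self-crossings in a diagram. It does not depend on orientations, and $w(D^{\tw})=w(D)+1$.

\subsection{Singular links and relators}
A \emph{singular link} is an immersion of oriented circles whose only multiple points are double points with independent tangents. It is considered up to deformation through such immersions. We frame it by a diagram in which the double points are flat crossings. If $D_\times$ has one double point, its framings differ by full twists. Resolving and smoothing the double point gives $D_+,D_-,D_0,D_\infty$.

Write the twist relation as $D^{\tw}=tD$, and the skein relation as $\rho(D_\times)=0$, where
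\[
\rho(D_\times)=c_+D_++c_-D_-+c_0D_0+c_\infty D_\infty .
\]
We also define an element $d\in R$:
\[
\begin{array}{c|c|c}
 & (c_+,c_-,c_0,c_\infty) & d\\ \hline
\text{(H)} & (x^{-1},\,-x,\,s^{-1}-s,\,0) & (v^{-1}-v)/(s-s^{-1})\\
\text{(D)} & (1,\,-1,\,-z,\,z) & (a-a^{-1})z^{-1}+1\\
\text{(K)} & (1,\,1,\,-z,\,-z) & (a+a^{-1})z^{-1}-1
\end{array}
\]

A double point of a component with itself is a \emph{kink} if one of the two loops it cuts off bounds a disk that fills the angle between the ends of the loop and otherwise misses the link. Frame that loop by the disk. Then $D_\pm$ is a link $D$ with a positive or negative curl, $D_\infty=D$, and $D_0=D\sqcup O$ is $D$ with a split unknot added. Using only the twist relation, we get
\begin{equation}\label{kink}
\rho(D_\times)=c_0\,(D\sqcup O-dD).
\end{equation}
Since $c_0$ is a unit, $D\sqcup O=dD$ in the skein module.

\section{Reduction to projective lines}\label{lines}

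This section applies to all three modules. Let $F_m$ be the submodule generated by the links that meet some projective plane transversally in at most $m$ points. Put $F_m=0$ for $m<0$.

\begin{lemma}[straightening]\label{straight}
Let a link meet a projective plane transversally in $m$ points. If $m=0$, it is a multiple of $L_0$. If $m>0$, it is a linear combination of links of $m$ lines, modulo $F_{m-2}$.
\end{lemma}

\begin{proof}
Take a diagram with $m$ pairs of endpoints, and use induction on the number of crossings. A smoothing keeps the endpoints and removes a crossing, and $c_\pm$ are units. So we may switch crossings at will.

Order the arcs and closed curves of the diagram, putting first an arc whose ends are not antipodal if there is one. Make the diagram descending in the classical sense: when these strands are traversed in order, each crossing is first met as an overpass. The strands are then unknotted and lie one above another. The closed ones are split unknots, which settles the case $m=0$. If $m>0$, we remove them at the cost of a power of $d$. Up to twists, each arc can now be replaced by two horizontal rays in $\mathbb R^3$ issuing from a point of the vertical axis. Different arcs are at different heights, and the first is the highest.

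If every arc has antipodal ends, the link consists of $m$ lines. Otherwise, join the ends of the highest arc by a simple path $\beta$ whose interior lies in the open upper hemisphere of the boundary sphere. The rays from the vertex of this arc to the points of $\beta$ form a disk. This disk is embedded in $\RP$, because $\beta$ contains no antipodal pair. It meets the link only along the arc, because the other arcs are lower and end on the equator. Push the arc across the disk and slightly past the plane at infinity. This removes two intersection points, so the link is in $F_{m-2}$.
\end{proof}

\begin{lemma}[moving lines]\label{moving}
Modulo $F_{m-2}$, any two links of $m$ lines are unit multiples of each other.
\end{lemma}

\begin{proof}
The oriented lines in $\RP$ form a connected manifold. So a generic path of $m$-tuples of lines joins the two links, up to twists, by isotopies and finitely many crossing changes. At each crossing change exactly two of the lines meet, in one point $q$. By the skein relation, it suffices to show that each smoothing at $q$ lies in $F_{m-2}$.

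In the plane spanned by the two lines, a smoothing rounds off two opposite angles at $q$. Let $\ell$ be a line of this plane that passes through $q$ inside the other two angles. A generic plane containing $\ell$ misses the smoothed pair of lines altogether, and meets each of the other $m-2$ lines once.
\end{proof}

The two lemmas and induction on $m$ give the following.

\begin{proposition}[generation]\label{generation}
$F_m$ is generated by $L_0,\dots,L_m$. In particular, the links $L_n$ generate the skein module.
\end{proposition}

\section{Inductive definition of the series $P$}\label{series}

In this section the relations are (H) or (D). Let $A=\mathbb Q[\xi,\nu,y]$ and $\Lambda=A[[h]]$. Embed $R$ in $\mathbb Q[\xi,\nu]((h))$ by
\[
s=1+h,\quad x=1+\xi h,\quad v=1+\nu h,
\qquad\text{or by}\qquad z=h,\quad a=1+\nu h .
\]
Then $d$, $t^{\pm1}$ and the coefficients of $\rho$ lie in $\Lambda$, and
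\begin{equation}\label{modh}
t\equiv c_+\equiv1,\qquad c_-\equiv-1,\qquad c_0\equiv c_\infty\equiv0 \pmod h .
\end{equation}

Let $U_{n,p}$, for $n+p>0$, consist of $p$ split unknots with zero framing, together with $L_n$ if $n>0$. A link with $n$ noncontractible and $p$ contractible components is homotopic to $U_{n,p}$. It can therefore be changed into $U_{n,p}$ by isotopies, crossing changes and twists.

\subsection{Inductive hypothesis IH$(k)$}
We say that an invariant $P$ of framed links with values in $\Lambda$, extended linearly, satisfies IH$(k)$ if:
\begin{enumerate}
\item $P(D^{\tw})=tP(D)$ for all $D$;
\item $P(U_{n,p})=d^py^n$ for all $n,p$;
\item $P(\rho(D_\times))\equiv0\pmod{h^k}$ for all $D_\times$.
\end{enumerate}
By \eqref{modh}, IH$(1)$ holds for the invariant $P(D)=t^{w(D)}d^py^n$, where $D$ is homotopic to $U_{n,p}$.

\subsection{The error term}
Assume that $P$ satisfies IH$(k)$, with $k\ge1$.

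\begin{lemma}[split unknots]\label{split}
$P(D\sqcup O)\equiv dP(D)\pmod{h^k}$ for all $D$.
\end{lemma}

\begin{proof}
The invariant $E(D)=P(D\sqcup O)-dP(D)$ satisfies (1) and (3), and it vanishes on every $U_{n,p}$. Suppose that $E\equiv0\pmod{h^j}$ with $0\le j<k$, and let $e$ be the coefficient of $h^j$ in $E$. By \eqref{modh}, $e$ is unchanged by twists and crossing changes. Hence $e=0$, and the lemma follows by induction on $j$.
\end{proof}

Let $f(D_\times)\in A$ be the coefficient of $h^k$ in $P(\rho(D_\times))$. A twist multiplies $P(\rho(D_\times))$ by $t\equiv1$. So $f$ is an invariant of \emph{unframed} singular links with one double point.

\begin{lemma}[local conditions]\label{local}
The invariant $f$ has these two properties:
\begin{itemize}
\item[(a)] $f(D_\times)=0$ if the double point is a kink;
\item[(b)] $f(D_{\times+})-f(D_{\times-})=f(D_{+\times})-f(D_{-\times})$ for every singular link $D_{\times\times}$ with two double points.
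\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{kink} and Lemma \ref{split}, since $h$ divides $c_0$.

For (b), frame $D_{\times\times}$ and substitute the relator at both double points. This gives a linear combination $Z$ of links. Grouping its terms by what is done at the second point, we have
\[
Z=c_+\rho(D_{\times+})+c_-\rho(D_{\times-})+c_0\rho(D_{\times0})\pm c_\infty\rho(D_{\times\infty}).
\]
The last term occurs only for (D), and its sign depends on how $D_{\times\infty}$ is oriented. By (3) and \eqref{modh}, the coefficient of $h^k$ in $P(Z)$ is the left side of (b). Grouping by the first point shows that it is also the right side.
\end{proof}

\subsection{The inductive step}
We use the following statement, proved in the next section.

\begin{proposition}[integration]\label{integrate}
Let $f$ be an invariant of singular links in $\RP$ with one double point, taking values in a $\mathbb Q$-vector space and satisfying {\rm (a)} and {\rm (b)}. Then there is an invariant $g$ of oriented unframed links such that
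\begin{equation}\label{jump}
g(D_+)-g(D_-)=f(D_\times)\quad\text{for all }D_\times .
\end{equation}
\end{proposition}

Apply it to the error term $f$. In case (D) we need $g$ to be independent of orientations. A change of orientation that reverses exactly one branch at the double point exchanges $D_+$ with $D_-$ and $D_0$ with $D_\infty$, so it negates $f$. Any other change of orientation preserves these four links and $f$. Hence the average of $g$ over all orientations of a link still satisfies \eqref{jump}, and in case (D) we replace $g$ by this average.

Subtract a constant from $g$ on each homotopy class, so that $g(U_{n,p})=0$. Put
\[
P'(D)=P(D)-h^k\,t^{w(D)}g(D).
\]
Then $P'$ satisfies (1) and (2). By \eqref{modh} and \eqref{jump},
\[
P'(\rho(D_\times))\equiv h^k\bigl(f(D_\times)-g(D_+)+g(D_-)\bigr)=0\pmod{h^{k+1}} .
\]
Thus $P'$ satisfies IH$(k+1)$, and $P'\equiv P\pmod{h^k}$.

\begin{proof}[Proof of Theorems \ref{homfly}--\ref{dubrovnik}]
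The successive invariants converge $h$-adically, and the limit $P$ satisfies the skein and twist relations exactly. It defines an $R$-linear map from the skein module to $\Lambda[h^{-1}]$, with $P(L_0)=d\ne0$ and $P(L_n)=y^n$ for $n>0$. These values are linearly independent over $R\subset\mathbb Q[\xi,\nu]((h))$. So the links $L_n$ are independent, and by Proposition \ref{generation} they form a basis. The invariants $H$ and $K$ are the linear maps with the stated values on this basis.
\end{proof}

\section{Independence of the choice of homotopy}\label{integration}

We now prove Proposition \ref{integrate}. Let $C$ be a disjoint union of oriented circles, and let $X$ be the space of smooth maps $C\to\RP$. A smooth path in $X$ is \emph{generic} if it consists of embeddings except at finitely many interior instants, at each of which it is a singular link with one double point whose branches cross at nonzero speed. For a generic path $\gamma$ put
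\[
I(\gamma)=\sum\pm f(D_\times).
\]
The sum is over the singular instants, with sign $+$ when the path goes from $D_-$ to $D_+$. A small perturbation of $\gamma$ is generic and has the same value of $I$.

We use the multijet transversality theorem \cite[Ch.~II, Thm.~4.13]{GG}: the smooth maps whose multijet extension is transverse to a given submanifold of a multijet bundle form a residual set. It shows that homotopic embeddings are joined by a generic path. It also gives the following standard description of two-parameter families (compare \cite{L, Ka}).

\begin{lemma}[general position]\label{general}
Let $\Phi_b\in X$ be a smooth family, with $b$ in a $2$-disk $B$. After an arbitrarily small perturbation, each $\Phi_b$ that is not an embedding has one of the following types.
\begin{itemize}
\item[(i)] A singular link with one double point. These parameters form smooth curves, called walls. The two sides of a wall give the two resolutions.
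\item[(ii)] A singular link with two double points. At such a parameter two walls cross transversally.
\item[(iii)] An injective map with exactly one point of zero velocity. There are finitely many such parameters, and near them every double point of type {\rm (i)} is a kink.
\end{itemize}
\end{lemma}

\begin{proof}
A condition of codimension $c$ on the jets of one map $\Phi_b$ at $r$ distinct points of $C$ holds, generically, on a set of dimension $2+r-c$. This dimension is $1$ for a double point, where $(r,c)=(2,3)$. It is $0$ for two double points, $(4,6)$, and for a point of zero velocity, $(1,3)$. It is negative in each of the following cases, which therefore do not occur:
\begin{center}
\begin{tabular}{ll}
a triple point & $(3,6)$\\
three double points & $(6,9)$\\
a double point with dependent tangents & $(2,\,{\ge}\,5)$\\
zero velocity, and a double point elsewhere & $(3,6)$\\
two points of zero velocity & $(2,6)$\\
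zero velocity and zero acceleration at one point & $(1,6)$.
\end{tabular}
\end{center}
This leaves the three types. Near a double point, the signed gap between the branches is a smooth function of $b$. Transversality says that its differential is nonzero, and that the two differentials in type (ii) are independent. The points of zero velocity form a compact $0$-manifold, so there are finitely many.

Let $\Phi_{b_0}$ have zero velocity at $\theta_0$. The acceleration there is nonzero. So in a chart there is a linear height function whose composition with $\Phi_b$ has positive second derivative on an interval $J$ around $\theta_0$, for all $b$ near $b_0$. Since $\Phi_{b_0}$ is injective, $\Phi_{b_0}(\theta_0)$ has a convex neighborhood $V$ with $\Phi_b^{-1}(V)\subset J$ for $b$ near $b_0$.

The map $\Phi_{b_0}$ is also an immersion away from $\theta_0$. Hence both preimages of any double point of $\Phi_b$ tend to $\theta_0$ as $b\to b_0$, and the short loop between them lies in $V$. Suppose that $\Phi_b$ has type (i). This loop descends to a single minimum and rises again, while the rest of $\Phi_b(J)$ is higher than the double point. The segments joining points of the loop of equal height sweep out a disk in $V$, which exhibits the double point as a kink.
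\end{proof}

\begin{lemma}[contractible loops]\label{contractible}
If a generic loop $\gamma$ is null-homotopic in $X$, then $I(\gamma)=0$.
\end{lemma}

\begin{proof}
Extend $\gamma$ to a family over $B$ and apply Lemma \ref{general}. Remove small disks around the parameters of type (iii), with boundaries that are generic loops. Finitely many parameters of type (ii) remain; remove small disks around these too.

In the rest of $B$ the walls form a compact cooriented $1$-manifold, and $f$ is constant on each of its components. The two ends of an arc contribute opposite terms to $I$ of the oriented boundary. So $I(\gamma)$ is the sum of the values of $I$ on the boundaries of the removed disks. Around a parameter of type (iii) this value is zero by (a). Around one of type (ii) it is, up to sign,
\[
f(D_{\times-})+f(D_{+\times})-f(D_{\times+})-f(D_{-\times}),
\]
which is zero by (b).
\end{proof}

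\begin{proof}[Proof of Proposition \ref{integrate}]
The space $X$ is a product of copies of the free loop space $Y$ of $\RP$. Evaluation at a point of the circle is a fibration. At any basepoint of $Y$ it gives an exact sequence
\[
0=\pi_2(\RP)\longrightarrow\pi_1(Y)\longrightarrow\pi_1(\RP)=\mathbb Z/2 .
\]
So every generic loop $\gamma$ in $X$ becomes null-homotopic when traversed twice. Lemma \ref{contractible} gives $2I(\gamma)=0$, and hence $I(\gamma)=0$.

Choose a base embedding in each component of $X$. For an embedding $\phi$, let $g_0(\phi)$ be the value of $I$ on a generic path from the base embedding to $\phi$. We have just shown that it does not depend on the path. Thus $g_0$ is an isotopy invariant of oriented links with numbered components, and it satisfies \eqref{jump}. Let $g$ be its average over all numberings.
\end{proof}

\section{The Kauffman relation with the plus sign}\label{plus}

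Let $\mathcal S$ be the skein module defined by (K). Section \ref{lines} applies to it.

\begin{lemma}[torsion]\label{torsion}
If $n\ge2$ is even, then $2L_n\in F_{n-2}$.
\end{lemma}

\begin{proof}
Orient $L_n$. As in Lemma \ref{moving}, join it by a generic path of $n$-tuples of lines to the same tuple with the first line reversed. Each line keeps self-linking number zero along the path. Each crossing change multiplies the link by $-1$ modulo $F_{n-2}$, and changes the sum of the pairwise linking numbers by $\pm1$.

Two disjoint lines have linking number $\pm\frac12$, and the reversal negates $n-1$ of these numbers. So their sum changes by an odd integer, and the number of crossing changes is odd. Therefore $L_n\equiv-L_n$ modulo $F_{n-2}$.
\end{proof}

Now let $A=\mathbb Q(i)[\nu,y]$ and $\Lambda=A[[h]]$. Embed $R$ in $\mathbb Q(i)[\nu]((h))$ by $z=h$ and $a=i(1+\nu h)$. Then $d\in\Lambda$.

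\begin{lemma}[the series for (K)]\label{twisted}
There is an $R$-linear map $P\colon\mathcal S\to\Lambda[h^{-1}]$ with $P(L_0)=d$ and $P(L_n)=y^n$ for odd $n$.
\end{lemma}

\begin{proof}
For an oriented framed link let $u(D)=i^{W(D)}$, where $W(D)$ is the sum of the signs of all crossings of a diagram. A positive twist multiplies $u$ by $i$, and a crossing change multiplies it by $-1$. Reversing a component multiplies $u$ by $(-1)^c$, where $c$ is the number of its crossings with the other components. By intersection theory in $\mathbb RP^2$, $c$ is odd exactly when the component is noncontractible and the number $n$ of noncontractible components is even. Call $n$ \emph{regular} if it is zero or odd. For regular $n$, the value of $u$ does not depend on orientations.

We repeat Section \ref{series} for unoriented links, imposing condition (2) only for regular $n$. On the homotopy class of $U_{n,p}$, start with
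\[
P(D)=(1+\nu h)^{w(D)}\,u(D)\,u(U_{n,p})^{-1}d^py^n
\]
if $n$ is regular, and with $P(D)=0$ otherwise. This satisfies IH$(1)$. The inductive step changes in three places.

In the proof of Lemma \ref{split}, it is now $e/u$ that is unchanged by twists and crossing changes. So $e/u$ is a homotopy invariant of oriented links. For regular $n$ it vanishes by (2). For other $n$, reversing a noncontractible component preserves $e$ and the homotopy class but negates $u$, so again $e=0$.

In Lemma \ref{local}, let $\delta(D_\times)$ be the coefficient of $h^k$ in $P(\rho(D_\times))$, and put $f(D_\times)=\delta(D_\times)/u(D_+)$. Then $f$ does not depend on the framing, and (a) holds as before. The coefficient of $h^k$ in $P(Z)$ is
\[
\delta(D_{\times+})+\delta(D_{\times-})=u(D_{++})\bigl(f(D_{\times+})-f(D_{\times-})\bigr).
\]
Exchanging the roles of the two double points gives (b).

Finally, take $g$ from Proposition \ref{integrate} and put $G=ug$. Then
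\[
G(D^{\tw})=iG(D),\qquad G(D_+)+G(D_-)=\delta(D_\times).
\]
Since $\delta$ does not depend on orientations, we may replace $G$ by its average over all orientations. On each homotopy class with regular $n$, subtract a constant multiple of $u$ so that $G(U_{n,p})=0$. Both equations still hold, so $P-h^k(1+\nu h)^wG$ satisfies IH$(k+1)$. The limit is the required map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kauffman}]
The relations (K) and (D) agree modulo $2$. By Theorem \ref{dubrovnik}, the links $L_n$ therefore form a basis of $\mathcal S/2\mathcal S$ over $R/2R$.

Let $n\ge2$ be even. Lemma \ref{torsion} and Proposition \ref{generation} give $2L_n=\sum_{j<n}r_jL_j$, and reduction modulo $2$ shows that every $r_j$ is in $2R$. So the element
\[
T_n=L_n-\sum_{j<n}(r_j/2)L_j
\]
satisfies $2T_n=0$. Replacing these $L_n$ by the $T_n$ is a unitriangular change. The new family still generates $\mathcal S$ and is still a basis modulo $2$.

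Consider a linear relation in this family. The map $P$ of Lemma \ref{twisted} has a torsion-free target, so it kills every $T_n$. Applying it shows that the coefficients of $L_0,L_1,L_3,\dots$ are zero. Reduction modulo $2$ then shows that the coefficients of the $T_n$ are in $2R$. Hence all relations follow from the relations $2T_n=0$.
\end{proof}

\section{An application: distance from affinity}

The distance from affinity of a link is the least number of points in which an isotopic link meets a projective plane transversally. A link at distance $m$ lies in $F_m$, so by Proposition \ref{generation} its polynomials $H$ and $K$ have degree at most $m$ in $y$. This recovers the lower bound on that distance given in \cite{M1}, with $K$ taken in the Dubrovnik form.

\end{document}
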